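\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newcommand{\M}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\Tmix}{T_{\rm mix}}
\newcommand{\Trel}{T_{\rm rel}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}

\title{The Threshold for Rapid Mixing and Efficient Sampling\\ of Biased Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much bias is needed to make every adjacent transposition Markov chain on $S_n$ mix rapidly. Such a chain picks two neighboring items $i$ and $j$ and puts $i$ first with probability $p_{i,j}$. We assume only that $p_{i,j}\ge 1/2+\eps$ for $i<j$, and prove that the worst mixing time is $n^{\Theta(1)}\exp(\Theta(\min\{n,1/\eps\}))$. Thus all these chains mix in polynomial time if and only if $\eps=\Omega(1/\log n)$. This closes a gap left open by Gheissari, Lee and Vigoda.

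The same threshold governs all algorithms. For $\eps=o(1/\log n)$ the stationary distribution cannot be sampled in polynomial time under the Gap Exponential Time Hypothesis, and for $\eps=n^{-\Omega(1)}$ it cannot unless $\mathrm{NP}=\mathrm{RP}$. Above the threshold, once $\eps\ge 33/\log n$, the worst mixing time is $(1+o(1))n^2/\eps$. For fixed $\eps$ we prove that the spectral gap is $\Omega(1/n)$, and that cutoff can nevertheless fail.
\end{abstract}

\section{Introduction}\label{intro}

Write $S_n$ for the set of orderings of the labels $[n]=\{1,\dots,n\}$. Random orderings arising from rankings, self-organizing lists and card shuffling are often described by pairwise preferences. One is given numbers $p_{i,j}=1-p_{j,i}$, and an ordering has probability proportional to the product of $p_{i,j}$ over all pairs in which $i$ precedes $j$. The usual tool for sampling from this distribution is the \emph{adjacent transposition chain}, which selects two neighboring labels $i,j$ at random and puts $i$ first with probability $p_{i,j}$.

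\smallskip
Call the chain \emph{$\eps$-biased} if $p_{i,j}\ge 1/2+\eps$ for all $i<j$. In a $0$-biased chain every state can be sorted without ever losing probability, and it was once conjectured that this alone guarantees rapid mixing (see \cite{BMRS}). What is known falls under three headings.

\medskip
\textbf{1. Equal probabilities.} When every $p_{i,j}$ is $1/2$, the mixing time is $\Theta(n^3\log n)$ by Wilson \cite{Wilson}, and Lacoin \cite{Lacoin} proved cutoff. The \emph{constant-bias chain} has $p_{i,j}=1/2+\eps$ for all $i<j$. For fixed $\eps$, Benjamini et al.\ \cite{BBHM} showed that it mixes in $\Theta(n^2)$ steps, and Labb\'e and Lacoin \cite{LL1} proved cutoff at $n^2/\eps$.

\smallskip
\textbf{2. Monotone chains.} Fill \cite{Fill} conjectured that the unbiased chain has the smallest spectral gap among $0$-biased chains in which $p_{i,j}$ is nondecreasing in $j$ and nonincreasing in $i$. Rapid mixing was proved for two structured families by Bhakta et al.\ \cite{BMRS}, for three classes of labels by Haddadan and Winkler \cite{HW}, and for more classes in \cite{MS,MSS}. Greaves and Zhu \cite{GZ} have now proved the conjecture; see also \cite{JM}.

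\smallskip
\textbf{3. General biased chains.} Without monotonicity, Bhakta et al.\ \cite{BMRS} found a $0$-biased chain that mixes exponentially slowly. In the other direction, Gheissari, Lee and Vigoda \cite{GLV} proved that for \emph{fixed} $\eps>0$ every $\eps$-biased chain mixes in $\Theta(n^2)$ steps, with pre-cutoff. For general $\eps$ they bound the worst mixing time between $e^{\Omega(1/\eps)}$ and $e^{\tilde O(1/\eps^2)}\mathrm{poly}(n)$, and they pose the problem of closing this gap. They also list efficient sampling under general conditions on the $p_{i,j}$ as an open problem, and discuss whether pre-cutoff can be refined to cutoff.

\medskip
\textbf{Our Contribution.} We close the gap. The worst mixing time of an $\eps$-biased chain lies between $cnR$ and $Cn^7R^2$, where $R$ is a central $q$-binomial coefficient with $\log R=\Theta(\min\{n,1/\eps\})$ (Theorem~\ref{main}). So the threshold for rapid mixing is at bias of order $1/\log n$. We then find the exact dependence on $n$: the mixing time is $O(n^2/\eps)+ne^{O(1/\eps)}$, and the relaxation time is at most $ne^{O(1/\eps)}$ (Theorem~\ref{sharp}). For fixed $\eps$ the spectral gap is therefore $\Omega(1/n)$. This was known for monotone chains \cite{GZ}, while the general bound stated in \cite{GLV} is $\Omega(1/n^2)$.

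Next we show that the threshold is computational (Theorem~\ref{hard}). Under Gap-ETH, no algorithm samples in polynomial time below it. In particular, the rapid mixing of monotone chains cannot be extended to all $0$-biased inputs by changing the algorithm. Finally, we construct chains with fixed bias that have no cutoff along any subsequence (Theorem~\ref{nocutoff}), so the pre-cutoff theorem of \cite{GLV} cannot be improved to cutoff.

\medskip
\textbf{Remark.} Several ingredients come from earlier work. Haddadan and Winkler \cite{HW} used $q$-binomials to control path congestion. Our paths are different from theirs, and are modeled on the cutwidth argument for spin systems \cite{BKMP}. From \cite{GLV} we take the outline of Section~\ref{secsharp}: domination by the constant-bias chain, localized permutations, positions that split a permutation in two, and two interlaced families of blocks. Unlike \cite{GLV}, we never condition the measure on being localized, and prove an entropy inequality with an additive error instead. The uniform spectral gap uses an argument of Knabe \cite{Knabe}.

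\medskip
Section~\ref{secdef} states the results and proves the threshold theorem. Section~\ref{secsharp} contains the sharp bounds, Section~\ref{sechard} the hardness proof, and Section~\ref{seccut} the example without cutoff.

\section{Definitions and Results}\label{secdef}

Throughout, $n\ge2$ and $0\le\eps\le1/4$. A permutation is a word $\sigma(1)\cdots\sigma(n)$, logarithms are natural, and $\|\cdot\|$ is total variation distance. The letters $c,C$ denote positive constants, which are absolute unless we say otherwise.

\begin{defin}\textbf{Biased chains.}
Let $p_{i,j}=1-p_{j,i}\in[1/2+\eps,1]$ for $i<j$. A step of the $\eps$-biased chain $\M$ chooses $r\in[n-1]$ uniformly. If the labels in positions $r,r+1$ are $i$ and $j$, it puts $i$ first with probability $p_{i,j}$, and $j$ first otherwise.
\end{defin}

For $i<j$ put $q_{i,j}=p_{j,i}/p_{i,j}$. Then
\[
q_{i,j}\le q:=\frac{1-2\eps}{1+2\eps},\qquad e^{-5\eps}\le q\le e^{-4\eps},\qquad q\ge\frac13 .
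\]
The identity can be reached from every state, and the unique stationary distribution is
\[
\pi(\sigma)=\frac{w(\sigma)}{Z},\qquad w(\sigma)=\prod_{i<j,\ j\text{ precedes }i}q_{i,j}.
\]
Let $P$ be the transition matrix and $d(t)=\max_\sigma\|P^t(\sigma,\cdot)-\pi\|$. Put $t_\eta(\M)=\min\{t:d(t)\le\eta\}$ and $t(\M)=t_{1/4}(\M)$. The relaxation time is $\trel(\M)=1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue of $P$.

\begin{defin}\textbf{The worst case.}
$\Tmix(n,\eps)$ and $\Trel(n,\eps)$ are the suprema of $t(\M)$ and $\trel(\M)$ over all $\eps$-biased chains on $S_n$. We write $R$ for the $q$-binomial coefficient $\binom{n}{\lfloor n/2\rfloor}_q$.
\end{defin}

\begin{thm}\label{main}
For all $n$ and $\eps$,
\[
c\,nR\le \Tmix(n,\eps)\le C\,n^7R^2,\qquad\text{and}\qquad \log R=\Theta(\min\{n,1/\eps\}).
\]
In particular, $\Tmix(n,\eps(n))$ is polynomially bounded if and only if $\eps(n)=\Omega(1/\log n)$.
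\end{thm}

\begin{thm}\label{sharp}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item $\Tmix(n,\eps)\le C\,(n^2/\eps+n\,e^{32/\eps})$.
\item $nR/8\le\Trel(n,\eps)\le C\,n\,e^{32/\eps}$.
\item If $n\to\infty$ and $\eps=\eps(n)\ge 33/\log n$, then $\Tmix(n,\eps)=(1+o(1))\,n^2/\eps$, and the constant-bias chain attains this asymptotic value.
\end{enumerate}
\end{thm}

For fixed $\eps$, parts (a) and (c) recover results of \cite{GLV}.

A \emph{sampler for bias $\eps(n)$} is a randomized algorithm which, given rational $\eps(n)$-biased probabilities on $n$ labels, outputs a permutation whose law is within distance $1/2$ of $\pi$. By Theorem~\ref{main}, the chain is a polynomial-time sampler when $\eps(n)=\Omega(1/\log n)$.

We use the randomized form of \emph{Gap-ETH} \cite{Dinur,MR}. It asserts that there are $\beta,\gamma,D>0$ with the following property. For 3-CNF formulas with $N$ variables and at most $DN$ clauses, no randomized algorithm running in time $O(2^{\beta N})$ distinguishes satisfiable formulas from those in which every assignment violates a $\gamma$ fraction of the clauses.

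\begin{thm}\label{hard}\
\begin{enumerate}[(a)]
\item If $\eps(n)=O(n^{-a})$ for some $a>0$, there is no polynomial-time sampler for bias $\eps(n)$ unless $\mathrm{NP}=\mathrm{RP}$.
\item Under Gap-ETH, there is no polynomial-time sampler for any bias $\eps(n)=o(1/\log n)$. Nor is there an algorithm that samples for all $\eps>0$ in time $e^{o(1/\eps)}$ times a polynomial in the input length.
\end{enumerate}
\end{thm}

A sequence of chains has \emph{cutoff} if $t_\eta/t_{1-\eta}\to1$ for every $\eta\in(0,1)$.

\begin{thm}\label{nocutoff}
For every sufficiently small fixed $\eps>0$ there are $\eta>0$ and $\eps$-biased chains $\M_n$ on $S_n$ such that, for all large $n$,
\[
t_{1-\eta}(\M_n)\le 0.34\,n^2/\eps\qquad\text{and}\qquad t_\eta(\M_n)\ge0.37\,n^2/\eps .
\]
\end{thm}

\begin{remark}
The linear particle systems of \cite{HW} are a special case. Number the particles type by type, set $p_{i,j}=1$ for $i<j$ of the same type, and start with each type in increasing order. Our upper bounds therefore hold for any number of types, whenever the types can be ordered so that all probabilities between them are $\eps$-biased.
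\end{remark}

The rest of this section proves Theorem~\ref{main}.

\subsection{Cuts and Insertion Paths (Proof of Theorem \ref{main})}

Both $d(t)$ and the eigenvalues of $P$ are continuous in the $p_{i,j}$. In proving upper bounds we may therefore assume that all $q_{i,j}>0$.

For $S\subseteq[n]$, the formula for $w$ also defines a weight on orderings of $S$. Let $Z_S$ be the total weight and $\pi_S=w/Z_S$. After replacing labels by their ranks, $\pi_S$ is again the stationary distribution of an $\eps$-biased chain. Given the labels that $\sigma\sim\pi$ places outside an interval of positions, the word inside the interval has law $\pi_S$, where $S$ is the set of remaining labels. We write $\sigma|_A$ for the subword of $\sigma$ formed by the labels in $A$.

Recall that $\binom{k+l}{k}_q$ is the sum of $q^{\mathrm{inv}}$ over all shuffles of a word of length $k$ with a word of length $l$. Here $\mathrm{inv}$ counts the pairs in which a letter of the second word precedes a letter of the first. The coefficient $\binom mk_q$ increases with $m$ and is largest for $k=\lfloor m/2\rfloor$, so it is at most $R$ whenever $m\le n$.

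\begin{lemma}\label{qlemma}
We have $4/3\le R\le\min\{2^n,e^{1/(2\eps)}\}$ and $\log R\ge c\min\{n,1/\eps\}$.
\end{lemma}

\begin{proof}
Clearly $1+q\le R\le2^n$. For $\eps>0$ we have $R\le\prod_{k\ge1}(1-q^k)^{-1}$, so
\[
\log R\le\sum_{j\ge1}\frac1{j(q^{-j}-1)}\le\sum_{j\ge1}\frac1{4\eps j^2}\le\frac1{2\eps}.
\]
Let $k=\lfloor\min\{n/2,1/(5\eps)\}\rfloor$. Jensen's inequality gives $R\ge\binom{2k}k_q\ge\binom{2k}kq^{k^2/2}\ge(2e^{-1/2})^k$. Together with $R\ge4/3$ this proves the lower bound.
\end{proof}

\begin{lemma}\label{cut}
Let $S=A\cup B$ with every label of $A$ smaller than every label of $B$. Then $Z_AZ_B\le Z_S\le RZ_AZ_B$. Moreover, $\pi_S(\text{all of $A$ precedes all of $B$})\ge1/R$, and for orderings $\alpha$ of $A$ and $\beta$ of $B$,
\[
\pi_S(\sigma|_A=\alpha)\le R\,w(\alpha)Z_B/Z_S,\qquad \pi_S(\sigma|_B=\beta)\le R\,w(\beta)Z_A/Z_S .
\]
\end{lemma}

\begin{proof}
A shuffle of $\alpha$ and $\beta$ has weight at most $w(\alpha)w(\beta)q^{\mathrm{inv}}$, and the concatenation $\alpha\beta$ has weight exactly $w(\alpha)w(\beta)$. So the total weight of the shuffles is between $w(\alpha)w(\beta)$ and $Rw(\alpha)w(\beta)$. Each statement follows by summing.
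\end{proof}

Let $Q_r$ be conditional expectation under $\pi$, given the labels outside positions $r,r+1$. These operators are orthogonal projections in $L^2(\pi)$, and $P$ is their average. Put $H=\sum_r(I-Q_r)=(n-1)(I-P)$ and
\[
\cE(f)=\langle f,Hf\rangle_\pi=\sum_{e=\{\xi,\xi'\}}c(e)\,(f(\xi)-f(\xi'))^2,\qquad c(e)=\frac{\pi(\xi)\pi(\xi')}{\pi(\xi)+\pi(\xi')}.
\]
The sum is over pairs of states that differ by an adjacent transposition.

\begin{lemma}\label{poincare}
For every $f$ we have $\Var_\pi f\le2n^3R^2\,\cE(f)$. Hence $\trel(\M)\le2n^4R^2$.
\end{lemma}

\begin{proof}
\textbf{The paths.} Let $\sigma,\tau$ be independent samples from $\pi$. For $0\le k\le n$ let $\rho_k$ be the word $\tau|_{[k]}$ followed by the word $\sigma|_{[n]\setminus[k]}$. Thus $\rho_0=\sigma$ and $\rho_n=\tau$. In round $k$ we go from $\rho_{k-1}$ to $\rho_k$ by moving the label $k$ to the left. It first passes larger labels, and none of these moves decreases the weight. It then passes smaller labels, and none of these moves increases the weight. The whole path has fewer than $n^2$ edges.

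\textbf{The congestion.} Apply Lemma~\ref{cut} with $A=[k]$ and $B=[n]\setminus[k]$. By independence,
\begin{equation}\label{warm}
\Pr(\rho_k=\alpha\beta)\le R^2\,\frac{w(\alpha)w(\beta)}Z\cdot\frac{Z_AZ_B}Z\le R^2\pi(\alpha\beta).
\end{equation}
Fix an edge $e=\{\xi,\xi'\}$ that transposes labels $i<j$. It can be used only in the first part of round $i$ or the second part of round $j$, and at most once in each.

In the first case, $\rho_{i-1}$ is obtained from $\xi$ by relocating the label $i$. So it is one of at most $n$ words, and it satisfies $\pi(\rho_{i-1})\le\min\{\pi(\xi),\pi(\xi')\}\le2c(e)$. In the second case the same statements hold for $\rho_j$ and the label $j$. By \eqref{warm}, the expected number of uses of $e$ is at most $4nR^2c(e)$. Cauchy--Schwarz along the path now gives
\[
\Var_\pi f=\tfrac12\,\mathbb E(f(\sigma)-f(\tau))^2\le\tfrac12\,n^2\cdot4nR^2\,\cE(f).\qedhere
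\]
\end{proof}

The $q_{i,j}$ may be arbitrarily small, so a truncation is needed to pass to mixing times. For $0<\theta\le\min\{q,1/n\}$, let $\M^\theta$ be the $\eps$-biased chain in which each $q_{i,j}$ is replaced by $\max\{q_{i,j},\theta\}$. Denote its transition matrix, stationary law and distance by $P_\theta$, $\pi^\theta$ and $d^\theta$. Each swap probability changes by at most $\theta$. So, for every initial law $\mu$,
\begin{equation}\label{trunc}
\|\mu P^t-\mu P_\theta^t\|\le t\theta,\qquad\text{and also}\qquad\min_\sigma\pi^\theta(\sigma)\ge\theta^{\binom n2}/n!\ge\theta^{n^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Applying \eqref{trunc} to a point mass and to $\pi$ gives $d(t)\le2d^\theta(t)+2t\theta$. Take $\theta=e^{-Kn}$ and $t=\lceil2n^4R^2(Kn^3+3)\rceil$. By Lemma~\ref{poincare} and the spectral bound on distance \cite[Chapter 12]{LP}, we have $d^\theta(t)\le\theta^{-n^2}e^{-t/(2n^4R^2)}\le1/16$. Since $R\le2^n$, also $t\theta\le1/16$ if $K$ is a large absolute constant. This proves the upper bound.

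The lower bound uses a simplified staircase chain of the kind introduced in \cite{BMRS}. Let $k=\lfloor n/2\rfloor$. Put $q_{i,j}=0$ if $i<j\le k$ or $k<i<j$, put $q_{k,k+1}=\theta\le q$, and put $q_{i,j}=q$ otherwise. The states of positive weight are the shuffles of $1\cdots k$ with $(k+1)\cdots n$. In all of them except the identity, $k+1$ precedes $k$. Hence $Z=1+\theta(R-1)/q$.

The chain leaves the identity with probability at most $\theta/(n-1)$. Using the indicator of the identity as a test function,
\[
1-\lambda_2\le\frac{\theta}{(n-1)(1-1/Z)}=\frac{qZ}{(n-1)(R-1)} .
\]
Letting $\theta\to0$ gives
\begin{equation}\label{rellower}
\Trel(n,\eps)\ge(n-1)(R-1)\ge nR/8 .
\end{equation}
Finally, $t(\M)\ge\max\{1,(\trel(\M)-1)\log2\}$ \cite[Chapter 12]{LP}, and Lemma~\ref{qlemma} gives the order of $\log R$.
\end{proof}

\section{Comparison with Constant Bias (Proof of Theorem \ref{sharp})}\label{secsharp}

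Let $\eps>0$. Write $\M_*$ for the constant-bias chain with bias $\eps$, and $\pi_*$ and $d_*$ for its stationary law and distance. The following statement says that no $\eps$-biased chain lags far behind $\M_*$.

\begin{prop}\label{compare}
For every $\eps$-biased chain, every $t\ge0$, and every integer $b\ge\max\{e^{1/\eps},50\log n,100\}$,
\[
d(t+nb^{32})\le d_*(t)+4e^{-b}.
\]
\end{prop}

Here is the plan. Once $\M_*$ has mixed, a coupling shows that every label in $\M$ is close to its home position. For laws with this property we prove a log-Sobolev inequality with a small additive error. It follows from Lemma~\ref{poincare} on short blocks and a switching argument between blocks.

Until the proposition is proved, fix $b$ and set
\[
\ell=b^2,\qquad L=b^5,\qquad\theta=e^{-b^2}.
\]
We will use $R^2\le b$, $1/\eps\le b$ and $n\le e^{b/50}$ without comment.

\subsection{Domination and Locality}

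An ordering of $S$ is \emph{$\ell$-local} if the position of each label differs from its rank in $S$ by at most $\ell$. A set $A$ of size $x$ is \emph{$\ell$-local} if $[x-\ell]\subseteq A\subseteq[x+\ell]$. In this section we say simply \emph{local}. If $\sigma\in S_n$ is local, so is each set $F_x(\sigma)=\{\sigma(1),\dots,\sigma(x)\}$.

\begin{lemma}\label{local}
For every $S\subseteq[n]$ and every positive integer $l$, we have $\pi_S(\text{not $l$-local})\le2n^2Rq^{l}$. For $l=\ell$ this is at most $e^{-3b}$.
\end{lemma}

\begin{proof}
We may take $S=[n]$. Suppose label $j$ is more than $l$ places to the left of position $j$. Put $A=[j-1]$, $B=[n]\setminus A$, $\alpha=\sigma|_A$ and $\beta=\sigma|_B$. The first letter of $\beta$ then precedes exactly $a$ letters of $\alpha$, for some $a>l$. Deleting that letter shows that the shuffles with a given $a$ have total weight at most $q^aRw(\alpha)w(\beta)$. Sum over $\alpha,\beta,a,j$ and use $Z_AZ_B\le Z$. Displacements to the right are symmetric. Lastly, $q^\ell\le e^{-4b}$ and $2n^2R\le e^b$.
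\end{proof}

Let $h_\sigma(k,x)=\#\{r\le x:\sigma(r)>k\}$, and write $\sigma\preceq\tau$ if $h_\sigma\le h_\tau$ everywhere. The identity is the least element of this order and its reversal is the greatest. A permutation is local exactly when $h_\sigma(k,x)=h_{\id}(k,x)$ for all $|x-k|\ge\ell$. Hence anything below a local permutation is local.

\begin{lemma}[cf.\ \cite{GLV}]\label{dom}
If $\sigma\preceq\tau$, then a step of any $\eps$-biased chain from $\sigma$ and a step of $\M_*$ from $\tau$ can be coupled so that the order is preserved.
\end{lemma}

\begin{proof}
Use the same position $r$ in both chains, and let the first chain choose increasing order whenever the second does. Only the values $h(k,r)$ change. Increasing order sets $h(k,r)$ to $\max\{h(k,r-1),h(k,r+1)-1\}$, and decreasing order sets it to $\min\{h(k,r-1)+1,h(k,r+1)\}$. Both expressions are monotone in $h$, and the first never exceeds the second.
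\end{proof}

Call a law \emph{dominated} if it can be coupled to lie below a sample from $\pi_*$. By Lemma~\ref{dom}, every $\eps$-biased chain preserves this property. Running the chain from the identity and taking a limit shows that $\pi$ is dominated. By Lemma~\ref{local}, a dominated law gives mass at most $e^{-3b}$ to non-local permutations.

\subsection{An Entropy Inequality}

For $A\subseteq B\subseteq[n]$, a \emph{bridge} from $A$ to $B$ is a sequence of sets $A=G_{|A|}\subset\dots\subset G_{|B|}=B$ with $|G_z|=z$. A step that adds the label $j$ to $G$ has weight $\prod_{i<j,\,i\notin G}q_{i,j}$, and the weight of a bridge is the product over its steps. Let $W(A,B)$ be the total weight of all bridges from $A$ to $B$.

The bridge $(F_x(\sigma))_x$ from $\emptyset$ to $[n]$ has weight $w(\sigma)$. If a bridge from $A$ to $B$ is chosen with probability proportional to its weight, then the order in which its labels are added has law $\pi_{B\setminus A}$.

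\begin{lemma}\label{switch}
Let $A,A'$ be local sets of size $x$, and let $B,B'$ be local sets of size $y\ge x+L$. Then
\[
W(A,B')\,W(A',B)\ge(1-3e^{-3b})\,W(A,B)\,W(A',B').
\]
\end{lemma}

\begin{proof}
Choose independent random bridges $G$ from $A$ to $B$ and $G'$ from $A'$ to $B'$. If they meet, exchange their parts after the first meeting. This is a weight-preserving injection into the pairs of bridges from $A$ to $B'$ and from $A'$ to $B$. So it suffices to show that $G$ and $G'$ fail to meet with probability at most $3e^{-3b}$.

Put $z_i=x+i\ell$. For $1\le i\le b^3-1$ we have $A\subseteq[z_i]\subseteq B$, so $[z_i]\setminus A$ consists of the $i\ell$ smallest elements of $B\setminus A$. If the ordering of $B\setminus A$ defined by $G$ is local, it follows that $G_{z_{i-1}}\subseteq[z_i]$ for all these $i$.

Now condition on any history of $G$ up to size $z_{i-1}$ for which $G_{z_{i-1}}\subseteq[z_i]$. The remaining labels are added in an order with law $\pi_{B\setminus G_{z_{i-1}}}$. By Lemma~\ref{cut}, $G_{z_i}=[z_i]$ with conditional probability at least $1/R$. The same holds independently for $G'$. So, as long as both inclusions hold, each $i$ produces a meeting with conditional probability at least $R^{-2}\ge1/b$. By Lemma~\ref{local}, the probability of no meeting is at most $2e^{-3b}+(1-1/b)^{b^3-1}\le3e^{-3b}$.
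\end{proof}

Write $\Ent_\nu f=\nu[f\log f]-\nu[f]\log\nu[f]$. We use three standard facts from \cite{DSC}. The entropy under a product measure is at most the sum of the expected entropies in each coordinate, and for $f\ge0$,
\begin{equation}\label{entvar}
\Var_\nu\sqrt f\le\Ent_\nu f\le\Bigl(2+\log\frac1{\min\nu}\Bigr)\Var_\nu\sqrt f .
\end{equation}
The next proof is a variant of Cesi's two-block argument \cite{Cesi}.

\begin{lemma}\label{lsi}
Suppose all $q_{i,j}\ge\theta$. Let $\mu=f\pi$ be a probability measure with $\mu(\text{not local})\le e^{-3b}$. Then
\[
\Ent_\pi f\le b^{30}\,\cE(\sqrt f)+e^{-2b}.
\]
\end{lemma}

\begin{proof}
Choose $0=x_0<\dots<x_J=n$ with all gaps in $[L,2L)$. If $n<L$, take $J=1$. Let $O=(F_{x_j})_{j\text{ odd}}$ and $E=(F_{x_j})_{j\text{ even}}$. Put $D=\Ent_\pi f$. Let $D_O,D_E,D_{OE}$ be the relative entropies, with respect to $\pi$, of the laws under $\mu$ of $O$, of $E$, and of the pair.

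Given $O$, the positions split into blocks of length less than $4L$ with known label sets, and $\pi$ is a product of measures $\pi_S$. As in \eqref{trunc}, each factor has $\log(1/\min\pi_S)\le16L^2b^2$. The difference $D-D_O$ is the expected conditional entropy of $f$ given $O$. Applying \eqref{entvar} and Lemma~\ref{poincare} in each block,
\begin{equation}\label{blocks}
D-D_O\le(2+16L^2b^2)\cdot2(4L)^3R^2\,\cE(\sqrt f)\le\tfrac12b^{30}\,\cE(\sqrt f).
\end{equation}
The same bound holds for $D-D_E$.

Let $\Lambda(o,e)=\log\bigl(\pi(o,e)/(\pi(o)\pi(e))\bigr)$. The mutual information of $O$ and $E$ under $\mu$ is nonnegative, so $D\ge D_{OE}\ge D_O+D_E-\mu[\Lambda]$. That is,
\begin{equation}\label{twoblock}
D\le(D-D_O)+(D-D_E)+\mu[\Lambda].
\end{equation}
If $J=1$ then $\Lambda=0$. Otherwise, note that $\pi(F_{x_j}=A_j\text{ for all }j)=Z^{-1}\prod_jW(A_{j-1},A_j)$. If $(o,e)$ and $(o',e')$ consist of local sets, Lemma~\ref{switch} applied to each factor gives
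\[
\pi(o,e')\,\pi(o',e)\ge(1-3e^{-3b})^n\,\pi(o,e)\,\pi(o',e').
\]
Summing over all such $(o',e')$ yields $\pi(o)\pi(e)\ge(1-3e^{-3b})^n(1-e^{-3b})\,\pi(o,e)$. So $\Lambda\le(6n+2)e^{-3b}$ on local permutations. Everywhere we have $\Lambda\le\log(1/\min\pi)\le n^2b^2$. Thus $\mu[\Lambda]\le(6n+2+n^2b^2)e^{-3b}\le e^{-2b}$, and the lemma follows from \eqref{blocks} and \eqref{twoblock}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Put $s=nb^{32}$. First suppose all $q_{i,j}\ge\theta$, and run the chain from a dominated law. Let $f_k$ be the density after $k$ steps and $D_k=\Ent_\pi f_k$. The first inequality in \eqref{entvar}, applied conditionally, gives $\Ent_\pi f-\Ent_\pi Q_rf\ge\langle\sqrt f,(I-Q_r)\sqrt f\rangle_\pi$. The law stays dominated, so Lemma~\ref{lsi} applies at every step. By convexity of entropy,
\[
D_{k+1}\le D_k-\frac{\cE(\sqrt{f_k})}{n}\le D_k-\frac{D_k-e^{-2b}}{nb^{30}} .
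\]
Since $D_0\le n^2b^2$, we get $D_s\le e^{-2b}+n^2b^2e^{-b^2}\le2e^{-2b}$. By Pinsker's inequality, the distance to stationarity after $s$ steps is at most $e^{-b}$.

For a general chain and a dominated law $\mu$, apply this to $\M^\theta$ started from $\mu$ and from $\pi$. With \eqref{trunc} it gives
\[
\|\mu P^s-\pi\|\le2s\theta+\|\mu P_\theta^s-\pi^\theta\|+\|\pi P_\theta^s-\pi^\theta\|\le4e^{-b}.
\]
Finally, start $\M$ and $\M_*$ at the same state and couple them as in Lemma~\ref{dom}. At time $t$, the state of $\M_*$ can be coupled to equal a sample from $\pi_*$ outside an event of probability at most $d_*(t)$. On that event, replace the state of $\M$ by the identity. The resulting law is dominated, and it is within $d_*(t)$ of the law of $\M$ at time $t$.
\end{proof}

\subsection{Mixing Time and Spectral Gap}

The following bound is known \cite{GPR,LP16,LL1}. We include the proof because we need it uniformly in $\eps$.

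\begin{lemma}\label{const}
$d_*(t)\le(n^2/\eps)\,q^{-n/2}\,e^{-2\eps^2t/n}$.
\end{lemma}

\begin{proof}
Let $u_\sigma(k,x)=q^{(x-k)/2-h_\sigma(k,x)}$. It lies in $[1,q^{-n/2}]$ and increases with $h_\sigma$. Let $a=\sqrt{1/4-\eps^2}$. After an update at $x$, the expected value of $u(k,x)$ is $a\,(u(k,x-1)+u(k,x+1))$. This is checked in the three cases $h(k,x+1)-h(k,x-1)=0,1,2$, using $aq^{1/2}=1/2-\eps$ and $aq^{-1/2}=1/2+\eps$.

Run $\M_*$ from all states under the monotone coupling. Let $\Phi_t$ be the sum, over $k,x\in[n-1]$, of the differences of $u$ between the top and bottom copies. The differences vanish at $x=0$ and $x=n$, so $\mathbb E\Phi_{t+1}\le(1-\frac{1-2a}{n-1})\mathbb E\Phi_t$. Here $1-2a\ge2\eps^2$. Also $\Phi_0\le n^2q^{-n/2}$, and $\Phi_t\ge q^{-1}-1\ge\eps$ until all copies coalesce. Markov's inequality finishes the proof.
\end{proof}

In particular $d_*(t)\le e^{-v}$ at $t=t_*(v):=\bigl\lceil\frac n{2\eps^2}\bigl(3\eps n+\log(n^2/\eps)+v\bigr)\bigr\rceil$.

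\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Take the least admissible $b$. Proposition~\ref{compare} gives $t(\M)\le t_*(2)+nb^{32}$. Here $t_*(2)\le C(n^2/\eps+n\log^2n+n\eps^{-4})$ and $b^{32}\le C(e^{32/\eps}+n)$.

\smallskip
(b) The lower bound is \eqref{rellower}. For the upper bound, let $b=\lceil Ke^{1/\eps}\rceil$ and $m=b^{32}$, where $K$ is a large absolute constant. Then $b$ is admissible for all $n\le m$. For such $n$ we have $d(t)\le5e^{-b}$ at $t=t_*(b)+nm\le Cnm/\eps$, with $C$ independent of $K$. Since $\lambda_2^t\le2d(t)\le e^{-b/2}$, the least nonzero eigenvalue of $H$ satisfies
\begin{equation}\label{localgap}
(n-1)(1-\lambda_2)\ge\frac{(n-1)b}{4t}\ge\frac{b\eps}{8Cm}\ge\frac4m\qquad(n\le m).
\end{equation}

To pass to all $n$ we follow Knabe \cite{Knabe}. Let $\Pi_r=I-Q_r$ for $r\in[n-1]$, and $\Pi_r=0$ for other integers $r$. Put $k=m-1$ and $H_j=\Pi_{j+1}+\dots+\Pi_{j+k}$ for $j\in\mathbb Z$. Each $H_j$ acts on at most $m$ consecutive positions. Conditioning on the other positions and using \eqref{localgap} gives $H_j^2\ge(4/m)H_j$. For $|r-r'|\ge2$ the projections $\Pi_r$ and $\Pi_{r'}$ commute, so $\Pi_r\Pi_{r'}\ge0$. Therefore
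\[
2H\le\frac{4k}mH\le\sum_jH_j^2=kH+\sum_{r\ne r'}(k-|r-r'|)^+\,\Pi_r\Pi_{r'}\le H+(k-1)H^2 .
\]
So every nonzero eigenvalue of $H$ is at least $1/m$, and $\trel(\M)\le nm\le Cne^{32/\eps}$.

\smallskip
(c) The least admissible $b$ now satisfies $b\to\infty$ and $nb^{32}=o(n^2)$. By passing to subsequences we may assume that $\eps(n)\to\eps_0$.

Suppose $\eps_0=0$. Then $q^{-n/2}=e^{(2+o(1))\eps n}$, so Lemma~\ref{const} and Proposition~\ref{compare} give the upper bound. The positions of the $\lfloor n/2\rfloor$ largest labels in $\M_*$ form an exclusion process. When each pair of neighbors is updated at rate $1$, and $(\log n)/n\ll\eps\ll1$, this process has cutoff at time $n/\eps$ \cite[Theorem 1]{LL2}. That time corresponds to $(1+o(1))n^2/\eps$ steps, which gives the lower bound for $\M_*$.

Suppose $\eps_0>0$. For fixed $\eps'\in(0,1/2)$, the constant-bias chain has cutoff at $n^2/\eps'$ steps. This is proved in continuous time in \cite{LL1}. It transfers to discrete time by \cite{CSC}, because the holding probability is at least $1/2-\eps'$. Proposition~\ref{compare} with a fixed $\eps'<\eps_0$ in place of $\eps$ gives $\Tmix\le(1+o(1))n^2/\eps'$. The same proposition, with $\M$ the chain of constant bias $\eps''>\eps_0$, gives $t(\M_*)\ge(1-o(1))n^2/\eps''$. Let $\eps',\eps''\to\eps_0$.
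\end{proof}

\section{Walls and Wells (Proof of Theorem \ref{hard})}\label{sechard}

We reduce from the following problem. Given a graph $G$ with $N$ vertices and maximum degree at most $\Delta$, and an integer $k$, decide whether its independence number $\alpha(G)$ is at least $k$ or less than $k-\gamma N$. For suitable constants $\Delta\ge3$ and $\gamma>0$ this problem is NP-hard, and under Gap-ETH it has no randomized algorithm running in time $O(2^{\beta N})$, for some $\beta>0$. Both facts follow from the linear-size reductions of \cite{PY}, applied to the PCP theorem \cite{ALMSS} and to Gap-ETH respectively. Constants in this section may depend on $\Delta$ and $\gamma$.

\begin{prop}\label{reduction}
There is a constant $C_1$ with the following property. Given $G$ and $n\ge C_1N$, one can construct in time polynomial in $n$ a $1/(C_1N)$-biased chain on $S_n$. From a sample of its stationary distribution one can compute in polynomial time an independent set of $G$ which, with probability at least $3/4$, has size at least $\alpha(G)-\gamma N$.
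\end{prop}

The difficulty is that all pairwise preferences are satisfied at once by the identity, so no hard optimization problem is visible. We use entropy to hold a bounded number of labels, the \emph{walls}, in an unsorted order. The walls then offer each vertex of $G$ two places to sit.

\medskip
\textbf{The construction.} Properly color $G$ with colors $1,\dots,\chi$, where $\chi=\Delta+1$, and put $V=4\chi+1$. There are walls numbered $1,\dots,4\chi$, one label for each vertex, and some \emph{ballast} labels. In increasing order, the labels are
\[
\text{left ballast}<\text{odd walls}<\text{vertices, by increasing color}<\text{even walls}<\text{right ballast}.
\]
Let $J$ and $M$ be integers chosen below. Wall $k$ has its own $(V+k)M$ left ballast labels and $(2V-k)M$ right ballast labels. Each of these has $q_{i,j}=1/2$ with that wall.

Say that the walls are \emph{in order} in $\sigma$ if they appear in the order of their numbers. \emph{Well $i$} is then the stretch between walls $2i-1$ and $2i$. A vertex $v$ of color $a$ has \emph{left well} $i=\chi+1-a$ and \emph{right well} $i'=2\chi+1-a$. Let $d^+(v)$ be the number of neighbors of $v$ with a larger label. We assign costs to pairs as follows.
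\begin{enumerate}
\item Each edge of $G$ has cost $1$.
\item The vertex $v$ has cost $\chi$ with each of the walls $2i-1$, $2i$ and $2i'$.
\item The vertex $v$ has cost $\chi-1+d^+(v)$ with the wall $2i'-1$.
\end{enumerate}
A pair of cost $s$ gets $q_{i,j}=2^{-Js}$. For now, all remaining pairs get $q_{i,j}=1$.

Let $\cost(\sigma)$ be the total cost of the inverted pairs of these three kinds. When the walls are in order, let $I=I(\sigma)$ be the set of vertices lying in their left wells, and let $e(I)$ be the number of edges inside $I$.

\begin{claim}\label{energy}
If the walls are in order, then $\cost(\sigma)\ge\chi N+|E(G)|-(|I|-e(I))$. Equality holds if each vertex lies in one of its two wells.
\end{claim}

\begin{proof}
A vertex is inverted with the odd walls to its right and the even walls to its left. Its cost with the walls is therefore $\chi-1+d^+(v)$ in its left well and $\chi$ in its right well. Anywhere else it is inverted with two of its four walls, and the cost is at least $2\chi-1=\chi+\Delta$. Moving such a vertex to its right well saves at least $\Delta$ on walls, loses at most $\Delta$ on edges, and does not change $I$. So it is enough to prove the statement about equality.

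Consider an edge with labels $u<v$. The four wells involved appear in the order: left well of $v$, left well of $u$, right well of $v$, right well of $u$. Hence $u$ precedes $v$ exactly when $u\in I$ and $v\notin I$. The number of such edges is $\sum_{u\in I}d^+(u)-e(I)$. The total cost is
\[
\chi N+\sum_{v\in I}(d^+(v)-1)+|E(G)|-\sum_{u\in I}d^+(u)+e(I).\qedhere
\]
\end{proof}

Deleting one endpoint of each edge inside $I$ leaves an independent set of size at least $|I|-e(I)$. Call $\sigma$ \emph{bad} if the walls are out of order or $|I|-e(I)<\alpha(G)-\gamma N$.

\begin{claim}\label{badclaim}
There are constants $J$ and $M_0$ such that, with $M=M_0N$, we have $\pi(\text{bad})\le100^{-N}$.
\end{claim}

\begin{proof}
Give the labels independent uniform coordinates in $[0,1]$, and reweight by the weight $w$ of the ordering that they induce. The ordering then has law $\pi$. If a wall is at $z$, integrating out one of its left ballast labels gives a factor $(1+z)/2$, and integrating out a right one gives $(2-z)/2$.

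So the walls and vertices have density proportional to $2^{-J\cost}$ with respect to a product measure $\nu$. Under $\nu$ the vertices are uniform, and wall $k$ has density proportional to
\[
\bigl[(1+z)^{V+k}(2-z)^{2V-k}\bigr]^M .
\]
The function in brackets has its unique maximum at $z=k/V$. Hence, outside an event of $\nu$-probability $Ce^{-cM}$, every wall $k$ is within $1/(4V)$ of $k/V$. The walls are then in order, and each well has length at least $1/(2V)$.

Put $E_*=\chi N+|E(G)|-\alpha(G)\le2\chi N$. Place the vertices of a maximum independent set in their left wells and all others in their right wells. By Claim~\ref{energy}, for large $M$,
\[
\nu[2^{-J\cost}]\ge\tfrac12(2V)^{-N}2^{-JE_*}.
\]
A bad ordering with the walls in order has cost at least $E_*+\gamma N$, and every ordering has nonnegative cost. Thus
\[
\pi(\text{bad})\le2(2V)^N\bigl(2^{-J\gamma N}+Ce^{-cM}2^{2J\chi N}\bigr).
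\]
Choose $J$ large, and then $M_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
The construction has $m=\Theta(N)$ labels. Put $\eps=N/(3m^2)=\Theta(1/N)$, so that $q\ge1/2$, and replace every $q_{i,j}=1$ by $q$. The chain is now $\eps$-biased. Each weight has been multiplied by a number between $q^{m^2/2}\ge e^{-N}$ and $1$. So the probability of a bad ordering is at most $(e/100)^N$.

Now add labels $m+1,\dots,n$, with $q_{i,j}=1/2$ for every new pair. The proof of Lemma~\ref{cut} uses only the pairs between $A$ and $B$. With $A=[m]$ it therefore applies with $\prod_{k\ge1}(1-2^{-k})^{-1}<4$ in place of $R$. It shows that the law of $\sigma|_{[m]}$ is at most $4\pi_{[m]}$. Hence $\sigma|_{[m]}$ is bad with probability at most $4e/100<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
A sampler run on this instance yields an independent set of size at least $\alpha(G)-\gamma N$ with probability at least $1/4$. A constant number of runs solves the gap problem with one-sided error. The sampler applies whenever $n\ge C_1N$ and $\eps(n)\le1/(C_1N)$.

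In (a), these conditions hold for some $n$ polynomial in $N$. If $\eps(n)=o(1/\log n)$, they hold for $n=\lceil2^{\beta'N}\rceil$, for any fixed $\beta'>0$ and all large $N$. Taking $\beta'$ small, a polynomial-time sampler would contradict Gap-ETH. Finally, take $n=\lceil C_1N\rceil$. An algorithm as in the last statement of (b) would then run in time $2^{o(N)}$.
\end{proof}

\section{A Chain Without Cutoff (Proof of Theorem \ref{nocutoff})}\label{seccut}

In our example one label is held up behind another, and the time it takes to overtake is random on the scale of the mixing time.

Let $m=n-2$ and $g=\lfloor m/2\rfloor$. Call the labels $1,\dots,m$ \emph{ordinary}, and write $X=n-1$ and $Y=n$. Put $p_{s,s'}=1$ for ordinary $s<s'$. Put $p_{X,Y}=1-\kappa/n$, where $\kappa=\kappa(\eps)$ is a large constant. For ordinary $s$, set
\[
\begin{array}{c|ccc}
 & s<g & s=g & s>g\\\hline
p_{s,X} & 1/2+3\eps & 1 & 1/2+\eps\\
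p_{s,Y} & 1/2+\eps & 1 & 1
\end{array}
\]
For large $n$ this chain is $\eps$-biased. We run it in continuous time, updating each pair of neighbors at rate $1$. For fixed $a>0$, time $an$ contains $(1+o(1))an^2$ steps with high probability (w.h.p.).

\begin{lemma}\label{sort}
There is an absolute constant $C_0$ such that, from any state, the ordinary labels are in increasing order by time $C_0n$ w.h.p.
\end{lemma}

\begin{proof}
Fix $k<m$. Ignore $X$ and $Y$, and color the ordinary labels black if they are at most $k$ and white otherwise. Black labels only move left relative to white ones. Let $T(i,j)$ be the first time at which the $i$th black from the left precedes the $j$th white from the right, with $T(0,j)=T(i,0)=0$.

At time $\max\{T(i-1,j),T(i,j-1)\}$ these two have either crossed already or have no ordinary label between them, and this persists until they cross. In the second case, at most three suitable updates make them cross: the black one passes $X$ and $Y$ if necessary, and then passes the white one. Each update succeeds with probability at least $1/2$. So they cross within any unit of time with conditional probability at least an absolute constant. The remaining waiting time $\omega(i,j)$ therefore satisfies $\mathbb E[e^{\lambda\omega(i,j)}\mid\text{past}]\le2$, for an absolute $\lambda>0$.

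Now $T(k,m-k)$ is the maximum, over at most $2^m$ increasing lattice paths, of a sum of at most $m$ waiting times. Along a fixed path, each wait ends before the next begins. Hence $\Pr(T(k,m-k)>C_0n)\le4^me^{-\lambda C_0n}$. Take $C_0$ large and sum over $k$.
\end{proof}

Once sorted, the ordinary labels stay sorted. Let $x$ and $y$ be the numbers of ordinary labels preceding $X$ and $Y$. While $x\ne y$, they move as independent random walks on $\{0,\dots,m\}$: the walk $x$ goes up at rate $p_{x+1,X}$ and down at rate $1-p_{x,X}$, and similarly for $y$. Neither walk returns below $g$ after reaching it.

A state with $x=y$ is a \emph{contact}, of type $XY$ or $YX$ according to the order of the two labels. In a contact of type $XY$, the walk $x$ cannot go up, $y$ cannot go down, and the type changes at rate $\kappa/n$. In type $YX$ the roles are reversed, and the type changes at rate $1-\kappa/n$. Let $\tau$ be the first time at which $x=y=m$.

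From now on, $c$ and $C$ may depend on $\eps$ but not on $\kappa$, and $n$ is large in terms of $\kappa$.

\begin{lemma}\label{contact}
From any state with the ordinary labels sorted, the expected time spent in contact before $\tau$ is at most $C(1+n/\kappa)$.
\end{lemma}

\begin{proof}
Start at a contact of type $YX$ at a site $z<g$. With probability at least $c$, the next move increases $x$. Afterwards, until the next contact or until one walk reaches $g$, we can bound $x$ below by a walk of drift $6\eps$ from $z+1$. We can bound $y$ above by an independent walk of drift $2\eps$ reflected at $z$. With probability at least $c$, these two walks stay forever on opposite sides of the line $z+\frac12+4\eps t$. In that case there is no further contact below $g$.

So the expected number of visits to contacts of type $YX$ below $g$ is at most $C$, and each visit has mean length at most $2$. Contacts of type $XY$ below $g$ produce such visits at rate $\kappa/n$. Their expected total duration is thus at most $Cn/\kappa$.

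Now start at a contact at a site $z\in[g,m)$. With probability at least $c$, the walk $y$ leaves the contact upward within two moves. It then goes up at rate $1$ until it reaches $m$, and never goes down, while $x$ goes up at rate at most $3/4$. So with probability at least $c$ the next contact is at $m$. The expected time spent in these contacts is at most $C$.
\end{proof}

\textbf{The upper bound.} Start with the ordinary labels sorted, and define
\[
\varphi(x)=\frac{(g-x)^+}{6\eps}+\frac{m-\max\{x,g\}}{2\eps},\qquad\psi(y)=\frac{(g-y)^+}{2\eps}+m-\max\{y,g\}.
\]
For $\eps\le1/6$, both functions take values in $[0,n/(3\eps)]$. Outside contacts, $\varphi(x)$ has drift at most $-1$ when $x<m$, and $\psi(y)$ has drift at most $-1$ when $y<m$. In contacts both drifts are at most $C$. The martingale parts have bounded jumps and rates, so by Doob's inequality they are $O(n^{2/3})$ up to time $n/\eps$ w.h.p.

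Choose $\kappa$ large, and apply Markov's inequality to Lemma~\ref{contact}. With probability at least $1/2$, the following then holds up to time $\min\{\tau,n/\eps\}$. Any time interval during which $x<m$, and which starts at the value $x_0$, has length at most $\varphi(x_0)+n$. The same is true for $y$ and $\psi$.

On this event, $y$ reaches $m$ by time $n/(3\eps)+n$ and stays there. The walk $x$ reaches $m$ by the same time, and each later excursion from $m$ before $\tau$ lasts less than $2n$. Hence $\tau\le n/(3\eps)+3n$. At time $\tau$ the state is either the identity or $1\cdots m\,YX$, whose only move leads to the identity.

By Lemma~\ref{sort}, from any state the identity is hit by time $n/(3\eps)+(C_0+4)n$ with probability at least $1/2-o(1)$. Take $\eps$ so small that this time is less than $0.339\,n/\eps$. The discrete chain then hits the identity within $t=\lfloor0.34\,n^2/\eps\rfloor$ steps with probability at least $1/4$.

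On the support of $\pi$, the matrix $P$ is reversible and positive semidefinite, so $P^s(\id,\id)\ge\pi(\id)$ for all $s$. Two applications of Lemma~\ref{cut} give $\pi(\id)=1/Z\ge R^{-2}\ge e^{-1/\eps}$. Hence $P^t(\sigma,\id)\ge e^{-1/\eps}/4$ for every $\sigma$, and
\begin{equation}\label{up}
d(\lfloor0.34\,n^2/\eps\rfloor)\le1-e^{-1/\eps}/4 .
\end{equation}

\textbf{The lower bound.} Start from $XY1\cdots m$. Changes of type from $XY$ to $YX$ can be driven by an independent Poisson clock of rate $\kappa/n$. With probability $e^{-\kappa/\eps}$ this clock does not ring before time $n/\eps$. Condition on this event, and consider only times up to $n/\eps$. Then $x\le y$ throughout.

While $y<g-1$, a positive gap $y-x$ increases at rate at most $1-2\eps$ and decreases at rate $1+2\eps$. So w.h.p.\ the gap stays below $\sqrt n$ in this period. In the same period, $x+y$ has drift at most $8\eps$ whenever $x>0$. We have $x+y\le\sqrt n$ when $x=0$, and $x+y\ge n-O(\sqrt n)$ when $y$ reaches $g-1$. Martingale fluctuations are again $O(n^{2/3})$. So w.h.p.\ $y$ does not reach $g-1$ before time $(1-o(1))\,n/(8\eps)$.

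At that time $x<g$. Whenever $g<x<m$, the drift of $x$ is at most $2\eps$. So w.h.p.\ $x$ needs a further time $(1-o(1))\,n/(4\eps)$ to reach $m-\sqrt n$. Since $1/8+1/4=0.375$, we have $x<m-\sqrt n$ throughout $[0,0.374\,n/\eps]$ with unconditional probability at least $(1-o(1))e^{-\kappa/\eps}$. On the other hand, $\pi(x<m-\sqrt n)\to0$ by Lemma~\ref{local}. Therefore
\begin{equation}\label{down}
d(\lceil0.37\,n^2/\eps\rceil)\ge e^{-\kappa/\eps}/2
\end{equation}
for large $n$. Theorem~\ref{nocutoff} follows from \eqref{up} and \eqref{down}, with $\eta=\frac14\min\{e^{-1/\eps},e^{-\kappa/\eps}\}$.\qed

\end{document}
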